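\documentclass[pre,aps,amssymb,amsmath,onecolumn]{revtex4-2}

\newcommand{\N}{{\mathcal N}}
\newcommand{\Het}{{\mathcal H}}

\begin{document}

\title{Neutron fluctuations beyond the variance: what delays can and cannot quench}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fission chains make the neutron population of a reactor noisy and spatially clustered. Delayed neutrons are known to slow down the pair correlations and to reduce their amplitude by a factor $\eta$, the ratio between the decay rate and the production rate of the precursors. That law is asymptotic and concerns second moments. In this work we extend it to the full probability law of the neutron positions. We prove that the logarithm of the generating functional, measured from its Poisson value, is close to a sum of two terms. The first comes from isolated prompt chains and does not depend on the delay times. The second is that of a prompt reactor slowed down and diluted by a factor close to $\eta$. The relative error has an explicit bound of order $\sqrt{\eta}$. For a homogeneous reactor at or below criticality, this bound is the same for all times, detectors, dimensions, densities and reactivities, and amounts to about $6\%$ at $\eta=10^{-3}$. The result also covers several precursor groups, heterogeneous cores, leakage and weak transients.
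\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Populations whose members reproduce and die independently occur in neutron physics, ecology, epidemiology and genetics, and branching processes are their common language~\cite{harris,williams,pazsit}. When reproduction just compensates the losses, the mean population is constant, yet a few families grow while most die out. If the individuals also diffuse, the survivors remain near their common ancestors, and a uniform population can break into clusters~\cite{young,bacteria}.

A nuclear reactor is kept at or slightly below this critical point, and the clustering of its neutrons matters at low power~\cite{dumonteil,zoia}. Unlike the simplest branching models, a reactor delays a small fraction of its births: some fission fragments, the precursors, emit a neutron only seconds later. Houchmandzadeh, Dumonteil, Mazzolo and Zoia~\cite{source} showed that this has a large effect. Let $\eta\ll1$ be the ratio between the decay rate of a precursor and the rate at which a neutron creates precursors. By a formal expansion at long times, long distances and weak reactivity, they found that the normalized pair correlation in an infinite homogeneous medium obeys
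\begin{equation}
u(r,t)\simeq\eta\,u_p(r,\eta t),
\label{old}
\end{equation}
where $u_p$ refers to a reactor without delays. Later work has given exact series for the pair correlation in a reflecting box and added population control~\cite{bonnet}, measured clustering in the presence of intrinsic sources~\cite{patchy}, and considered feedback~\cite{dechenaux}.

Second moments do not determine the strongly non-Gaussian counts of a clustered population. The full law obeys the nonlinear P\'al--Bell equations~\cite{palbell}, which are usually treated numerically or by approximate distributions~\cite{bell63,williams19}. The idea of separating prompt chains from precursors in these equations goes back to the zero-lifetime approximation of Hurwitz {\em et al.}~\cite{hurwitz}, which was assessed numerically. Rigorous results include the long-time law and moments of critical spatial branching processes~\cite{yaglom,moments}, and high-density limits of systems with dormancy or delayed births~\cite{blath,gao}. These are limit theorems. To our knowledge, none of them bounds the error of a law such as Eq.~\eqref{old} at a given time and length scale.

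The aim of this paper is to replace Eq.~\eqref{old} by a statement about the whole distribution, with a proven error. Let $X_t[\phi]$ be the logarithm of the generating functional of the neutrons minus its Poisson value, for a test function $\phi$. For a homogeneous reactor we will show that
\begin{equation}
X_t[\phi]\simeq X^c_t[\phi]+\zeta^{-1}X^p_{\zeta t}[\zeta\bar\phi],\qquad \zeta=\frac{\eta}{1+\eta},
\label{new}
\end{equation}
with a relative error of order $\sqrt\eta$ that is {\em uniform in $t$ and $\phi$}. Here $X^p$ belongs to the reactor without delays, while $X^c$ and the modified test function $\bar\phi$ are determined by a single prompt chain.

The model is defined in Sec.~\ref{model}. Section~\ref{total} presents the result for the total population, where it is explicit. Section~\ref{space} states it in full and discusses spatial correlations and transients. Section~\ref{conclusions} concludes. The proofs are given in the Appendices.

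\section{A model of fission chains with several precursor groups}
\label{model}

We generalize the model of Ref.~\cite{source}. Neutrons diffuse with coefficient $D(x)$ in $\mathbb R^d$, or in a smooth bounded domain or box with reflecting or absorbing walls. They are absorbed at rate $\mu(x)$ and induce fission at rate $\alpha(x)$. These functions are bounded, and $D$ is bounded away from zero. A fission replaces the neutron by $i$ prompt neutrons and $j$ precursors with probability $P_{i,j}$. Each precursor independently joins one of finitely many groups $g$ with probability $a_g$, stays at rest, and turns into a neutron at rate $\lambda_g>0$.

We denote by $\nu_n$, $\nu_m$, $\nu_n^{(2)}$, $\nu_{nm}$ and $\nu_m^{(2)}$ the averages of $i$, $j$, $i(i-1)$, $ij$ and $j(j-1)$, all assumed finite, and set
\begin{equation}
\nu_2=\nu_n^{(2)}+2\nu_{nm}+\nu_m^{(2)},\qquad b=\sum_{i\ge1,\,j}(i-1)P_{i,j}.
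\end{equation}
We assume $\nu_m>0$ and $b>0$. A neutron creates precursors at rate $\gamma=\alpha\nu_m$, and the reactivity is $\rho=\alpha(\nu_n+\nu_m-1)-\mu$. The delays enter through
\begin{equation}
\tau=\sum_g\frac{a_g}{\lambda_g},\qquad \tau_2=\sum_g\frac{a_g}{\lambda_g^2},\qquad \bar\lambda=\sum_g a_g\lambda_g,\qquad \zeta(x)=\frac1{1+\gamma(x)\tau}.
\end{equation}
A star will denote a supremum over space, as in $\gamma_*=\sup\gamma$.

Except in Sec.~\ref{transients}, the reactor is critical or subcritical, and stationary on average. Precisely, the self-adjoint operator $L=\nabla\cdot D\nabla+\rho$ is nonpositive, and there is a bounded density $\N(x)>0$ with
\begin{equation}
L\N+S=0,
\end{equation}
where $S(x)\ge0$ is the intensity of a Poisson neutron source. At time zero, neutrons and precursors are independent Poisson fields with densities $\N$ and $a_g\gamma\N/\lambda_g$. These mean densities then stay constant, and $\zeta$ is the fraction of particles that are neutrons. We also assume that prompt chains decay, in the sense that
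\begin{equation}
L-\gamma\le-\Gamma\quad\text{for some }0<\Gamma\le\gamma_*.
\label{gap}
\end{equation}

The reactor is called {\em homogeneous} if the coefficients and $\N$ are constant and the domain is $\mathbb R^d$ or a reflecting box. Then $\rho\le0$, and we take $\Gamma=\gamma$.

The error bounds will involve the three numbers
\begin{equation}
\vartheta=\frac{\bar\lambda\,\tau_2}{\gamma_*\tau^2},\qquad \kappa=\frac{\nu_2}{2b},\qquad \varepsilon=\frac{\nu_{nm}+\nu_m^{(2)}}{\nu_2}\le1 .
\end{equation}
The Cauchy--Schwarz inequality gives $1/(\gamma_*\tau)\le\bar\lambda/\gamma_*\le\vartheta$. For a homogeneous reactor with one group, $\vartheta$ is exactly the parameter $\eta=\lambda/\gamma$ of Ref.~\cite{source}. Finally, the nonlinear part of the fission law is
\begin{equation}
\psi(v,y)=\sum_{i,j}P_{i,j}\left[(1-v)^i(1-y)^j-1+iv+jy\right].
\end{equation}

\section{Statistics of the total population}
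\label{total}

We begin with a homogeneous critical reactor in a reflecting box. Let $n(t)$ be the number of neutrons and $n_0$ its mean. For $0\le\phi\le1$, write
\begin{equation}
\ln\left\langle(1-\phi)^{n(t)}\right\rangle=-n_0\phi+X_t .
\end{equation}
The function $X_t$ determines the law of $n(t)$, and it vanishes if this law is Poissonian.

\subsection{Fast and slow contributions}

Two neutrons may be related through prompt neutrons alone, or through precursors as well. The fast contribution is governed by
\begin{equation}
\dot h=-\gamma h-\alpha\psi(h,0),\qquad h(0)=\phi,
\end{equation}
and the slow one by
\begin{equation}
\dot U=-\zeta\alpha\psi(U,U),\qquad U(0)=\zeta\bar\phi,\qquad \bar\phi=\gamma\int_0^\infty h\,ds .
\end{equation}
Both equations are solved by quadrature. Define $X^c_t=n_0\alpha\int_0^t\psi(h,0)\,ds$ and $X^s_t=n_0\alpha\int_0^t\psi(U,U)\,ds$. As a special case of Theorem~1 below, for all $t$, $\phi$ and $n_0$,
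\begin{equation}
\frac{2\,|X_t-X^c_t-X^s_t|}{X_t+X^c_t+X^s_t}\le\kappa\left[(1+2\varepsilon)\sqrt\vartheta+3\vartheta\right].
\label{totalbound}
\end{equation}
Values typical of uranium are $\nu_n\simeq2.4$, $\nu_n^{(2)}\simeq4.7$ and $\varepsilon\simeq10^{-2}$. Since $b\ge\nu_n-1$, they give $\kappa\lesssim1.7$. The right-hand side is then about $6\%$ for $\vartheta=10^{-3}$ and $2\%$ for $\vartheta=10^{-4}$.

\subsection{Distribution of the number of neutrons}

Integrating the equations for $h$ and $U$ gives
\begin{equation}
-n_0\phi+X^c_t+X^s_t=-\frac{n_0}{\zeta}U(t)-n_0\alpha\int_t^\infty\psi(h,0)\,ds,
\end{equation}
and the last term is exponentially small for $\gamma t\gg1$. Suppose that a fission yields at most two particles, so that $\psi(h,0)=bh^2$ and $\psi(U,U)=\nu_2U^2/2$. In the sense of Eq.~\eqref{totalbound}, we then have for $\gamma t\gg1$
\begin{equation}
\ln\left\langle(1-\phi)^{n(t)}\right\rangle\simeq-\frac{n_0\bar\phi}{1+n_0\bar\phi\,t/(2\tau_E)},\qquad
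\bar\phi=\frac{\nu_m}{b}\ln\left(1+\frac{b\phi}{\nu_m}\right),\qquad
\tau_E=\frac{n_0}{\alpha\nu_2\zeta^2}.
\label{mixture}
\end{equation}

This is a mixture of two classical laws~\cite{feller,bell63}. A slow variable $Z$ follows Feller's branching diffusion, with $\ln\langle e^{-\theta Z}\rangle=-n_0\theta/[1+n_0\theta t/(2\tau_E)]$, and vanishes with probability $e^{-2\tau_E/t}$. Given $Z$, the neutron number is negative binomial with mean $Z$ and variance $(1+b/\nu_m)Z$. The total variance $n_0(1+b/\nu_m)+n_0^2t/\tau_E$ and the extinction time $\tau_E$ agree with the leading-order results of Refs.~\cite{source,bonnet}.

Without delays, Eq.~\eqref{mixture} holds with $\zeta=1$ and $\bar\phi=\phi$. Delays thus stretch the time by $\zeta^{-2}$, and also replace $\phi$ by $\bar\phi$. The second effect is strongly nonlinear once $\phi$ exceeds $\nu_m/b\sim10^{-2}$, and cannot be inferred from Eq.~\eqref{old}.

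\section{Spatial statistics of the neutrons}
\label{space}

We return to the general reactor of Sec.~\ref{model}. Let $x_l$ be the neutron positions at time $t$. For an integrable test function $0\le\phi(x)\le1$, not almost everywhere zero, define
\begin{equation}
X_t[\phi]=\ln\Big\langle\prod_l\left[1-\phi(x_l)\right]\Big\rangle+\int\N\phi\,dx .
\label{defX}
\end{equation}
This functional determines the law of the positions. We write $\iint$ for $\int_0^tds\int dx$.

\subsection{Generating functional}

The backward equations of the model are (see Appendix~\ref{app_backward})
\begin{equation}
\partial_sv=Lv+\gamma(y-v)-\alpha\psi(v,y),\qquad \partial_sy_g=\lambda_g(v-y_g),\qquad y=\sum_ga_gy_g,
\label{backward}
\end{equation}
with $v=\phi$ and $y_g=0$ at $s=0$. They give the exact formula
\begin{equation}
X_t[\phi]=\iint\alpha\N\,\psi(v,y).
\label{exact}
\end{equation}

We compare the reactor with two systems that have no precursors. In the first, the precursors are discarded and replaced by a Poisson source $\gamma\N$. Its functional is
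\begin{equation}
X^c_t=\iint\alpha\N\,\psi(h,0),\qquad \partial_sh=(L-\gamma)h-\alpha\psi(h,0),\qquad h|_{s=0}=\phi .
\label{chain}
\end{equation}
The response of its chains, summed over their age, defines
\begin{equation}
\bar\phi(x)=\gamma(x)\int_0^\infty h(x,s)\,ds .
\end{equation}
In the second system all births are prompt, every rate at $x$ is multiplied by $\zeta(x)$, and the mean density is $\N/\zeta$. Its functional, evaluated at $\zeta\bar\phi$, is
\begin{equation}
X^s_t=\iint\alpha\N\,\psi(U,U),\qquad \zeta^{-1}\partial_sU=LU-\alpha\psi(U,U),\qquad U|_{s=0}=\zeta\bar\phi .
\label{slow}
\end{equation}
If $\alpha$ is constant, a change of time gives $X^s_t=\zeta^{-1}X^p_{\zeta t}[\zeta\bar\phi]$, as in Eq.~\eqref{new}.

Heterogeneity enters the error only through the factor
\begin{equation}
\Het=\left(\frac{\gamma_*}{\Gamma}\right)^2\frac{\alpha_*\N_*\iint\psi(h,0)}{\iint\alpha\N\,\psi(h,0)}\ge1,
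\end{equation}
whose last fraction compares the peak fission density with its average over the detected chains. Our main result is the following.

\medskip
\noindent{\bf Theorem 1.} {\em Under the assumptions of Sec.~\ref{model}, let $t>0$ and $\zeta\bar\phi\le1$. Set
\begin{equation}
\tilde X_t=X^c_t+X^s_t,\qquad \delta=\kappa\left[(1+2\varepsilon)\sqrt{\Het\vartheta}+3\Het\vartheta\right].
\end{equation}
Then $X_t\ge X^c_t$, and
\begin{align}
|X_t-\tilde X_t|&\le\frac\delta2\,(X_t+\tilde X_t),\label{main1}\\
\Big|\sqrt{X_t}-\sqrt{\tilde X_t}\Big|&\le\delta\sqrt{X^c_t}.\label{main2}
\end{align}
For a homogeneous reactor, $\zeta\bar\phi\le1$ always holds and $\Het=1$, so that $\delta$ depends on none of $t$, $\phi$, $d$, $D$, $\N$, $\rho$ or the size of the box.}
\medskip

The proof occupies Appendices~\ref{app_chain}--\ref{app_dual}. The condition $\zeta\bar\phi\le1$ only makes $\zeta\bar\phi$ an admissible test function. It is mild, since $\zeta\bar\phi\le\tau^{-1}\int_0^\infty h\,ds$ and prompt chains last much less than $\tau$. Equation~\eqref{main2} shows that, at fixed $\vartheta$, the relative error decreases further as $\sqrt{X^c_t/X^s_t}$ once the slow term dominates.

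The theorem applies directly to the number $n_B$ of neutrons in a bounded region $B$. Taking $\phi=(1-e^{-\theta})\mathbf 1_B$ gives
\begin{equation}
\ln\left\langle e^{-\theta(n_B-\langle n_B\rangle)}\right\rangle=\langle n_B\rangle\left(e^{-\theta}-1+\theta\right)+X_t[\phi].
\end{equation}
The first term is exact and nonnegative. Replacing $X_t$ by $\tilde X_t$ therefore reproduces the cumulant generating function of the centered count with relative accuracy $\delta$, for every $\theta\ge0$.

\subsection{Spatial correlations and limits of the quenching}

Consider an infinite homogeneous medium. To second order in $\phi$,
\begin{equation}
X_t[\phi]\simeq\frac{\N^2}{2}\int u(x-x',t)\,\phi(x)\phi(x')\,dx\,dx' .
\end{equation}
Linearizing the equations for $h$ and $U$, and writing $q=Dk^2-\rho$, we find that the corresponding kernel $\tilde u$ of $\tilde X_t$ has the Fourier transform
\begin{equation}
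\N\tilde u(k,t)=\alpha\nu_n^{(2)}\,\frac{1-e^{-2(\gamma+q)t}}{2(\gamma+q)}+\zeta\,\alpha\nu_2\left(\frac{\gamma}{\gamma+q}\right)^2\frac{1-e^{-2\zeta qt}}{2q}.
\label{pair}
\end{equation}
Letting the amplitude of $\phi$ tend to zero in Eq.~\eqref{main1}, the quadratic forms of $u$ and $\tilde u$ agree within $\delta$ on nonnegative test functions, at all times and scales. At criticality, for $\gamma t\gg1$ and $q\ll\gamma$, the two terms reduce to the short-range and long-range terms of Ref.~\cite{source}. The second one is Eq.~\eqref{old}.

Where $\bar\phi\simeq\phi$, the term of order $n$ in $X^s_t$ is $\zeta^{n-1}$ times its prompt counterpart at time $\zeta t$. This extends Eq.~\eqref{old} to all orders. Note that Theorem~1 controls the sum of these terms, and not each term with $n\ge3$ separately.

The theorem also shows where the quenching stops. The inequality $X_t\ge X_t^c$ is a floor that no choice of delay times can lower. Moreover, in a homogeneous reactor (see Appendix~\ref{app_chain}),
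\begin{equation}
X^s_t\le\kappa\zeta^2(1+2\gamma t)\,X^c_t\qquad\text{for every }\phi .
\label{ratio}
\end{equation}
For small $\vartheta$, the rescaled prompt reactor therefore cannot dominate the non-Poissonian fluctuations of any count before times of order $1/(\gamma\zeta^2)\simeq\tau/\eta$. This is of the order of hours for $\tau=10$~s and $\eta=10^{-3}$. At much shorter times, counts fluctuate almost as if the delays were infinite.

\subsection{Weak transients}
\label{transients}

Reference~\cite{source} also considers a reactivity of either sign, with a mean density $\N(t)$ that drifts. The decomposition remains valid over any fixed number of reactor periods.

\medskip
\noindent{\bf Theorem 2.} {\em Let the coefficients be constant, in $\mathbb R^d$ or in a reflecting box, with $|\rho|\le\gamma/4$ and $\vartheta\le1$. Let the initial fields and the source be independent, uniform and Poissonian. Replace $\N$ by $\N(t)$ in Eq.~\eqref{defX}, and by $\N(t-s)$ in Eqs.~\eqref{exact}--\eqref{slow}. If
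\begin{equation}
\frac{\bar\lambda|\rho|t}{\gamma}\le K\qquad\text{and}\qquad\max_{[0,t]}\N\le K\min_{[0,t]}\N,
\end{equation}
then $|X_t-\tilde X_t|\le C\sqrt\vartheta\,(X_t+\tilde X_t)$ for every $\phi$, where $C$ depends only on $\kappa$ and $K$.}
\medskip

The proof is in Appendix~\ref{app_transient}.

\section{Conclusions}
\label{conclusions}

We have shown that the rescaling found in Ref.~\cite{source} for the pair correlation belongs to a law for the entire neutron distribution. The reactor behaves as a slow and diluted prompt reactor, observed through short prompt chains. Delays quench the clustering of the slow system, but leave the fluctuations of the chains untouched. The two contributions account for the non-Poissonian part of the generating functional with an explicit relative error, which in a homogeneous reactor is uniform in time and space.

Several questions remain open. We do not claim that the order $\sqrt\vartheta$ is optimal. The error is measured relative to $X_t$, so it does not resolve the logarithm of the generating functional when $X_t$ nearly cancels the mean term, as for a region that is almost surely empty. Large positive deviations would require $\phi<0$, which we have not treated. Finally, the proof uses the self-adjointness of diffusion and the independence of the neutrons, so that energy-dependent transport and feedback lie outside its scope.

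\appendix

\section{Obtaining the generating functional from the backward equations}
\label{app_backward}

Let $1-v(x,s)$ be the average of $\prod_l[1-\phi(x_l)]$ over the neutrons alive at time $s$ that descend from one neutron at $x$. Define $1-y_g$ likewise for a precursor of group $g$. Thus $0\le v,y_g\le1$. Conditioning on the first event gives the P\'al--Bell equation~\cite{palbell,pazsit}
\begin{equation}
\partial_sv=\nabla\cdot D\nabla v-(\mu+\alpha)v+\alpha\Big[1-\sum_{i,j}P_{i,j}(1-v)^i(1-y)^j\Big],
\end{equation}
together with $\partial_sy_g=\lambda_g(v-y_g)$. This is Eq.~\eqref{backward}. For Poisson initial densities $\N_0$ and $\mathcal M_g$ and a Poisson source,
\begin{equation}
\ln\Big\langle\prod_l[1-\phi(x_l)]\Big\rangle=-\int\Big[\N_0\,v(t)+\sum_g\mathcal M_g\,y_g(t)\Big]dx-\iint Sv .
\label{poisson}
\end{equation}

Let $T_sf$ solve Eq.~\eqref{backward} without $\psi$, from the data $(f,0)$. It gives the mean of $\sum_lf(x_l)$ for a single ancestor. Hence, inserting $T_sf$ into the right-hand side of Eq.~\eqref{poisson} yields $-\int\N(x,t)f\,dx$, where $\N(x,t)$ is the mean neutron density. Duhamel's formula
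\begin{equation}
(v,y_g)(s)=T_s\phi-\int_0^sT_{s-s'}\left[\alpha\psi(v,y)(s')\right]ds'
\end{equation}
then gives $X_t=\iint\N(x,t-s)\,\alpha\psi(v,y)$. This is Eq.~\eqref{exact}, in the form needed for both theorems.

The same argument gives the functionals of the two comparison systems, and shows that $0\le h,U\le1$. Since $h$ is defined as $v$ but with the purely prompt descendants only, $h\le v$.

\section{Analysis of the nonlinearity and of the prompt chains}
\label{app_chain}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^2(dx)$, and $\|f\|_\gamma^2=\int\gamma f^2dx$.

The function $\psi$ and its gradient vanish at the origin. On $[0,1]^2$,
\begin{equation}
0\le\psi_{vv}\le\nu_n^{(2)},\qquad0\le\psi_{vy}\le\nu_{nm},\qquad0\le\psi_{yy}\le\nu_m^{(2)} .
\label{second}
\end{equation}
Thus $\psi$ is nondecreasing in each argument. Since $\psi_{vv}(v,0)$ is nonincreasing, so is $\psi(v,0)/v^2=\int_0^1(1-\sigma)\psi_{vv}(\sigma v,0)\,d\sigma$. With $\psi(1,0)=b$, this gives
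\begin{equation}
\psi(v,y)\ge bv^2 .
\label{lower}
\end{equation}

Set $w=v-h\ge0$ and $Q=\psi(h+w,y)-\psi(h,0)$. Then
\begin{equation}
Q-\psi(w,y)=\int_0^1\!\!\int_0^1h\,(w\psi_{vv}+y\psi_{vy})(\sigma h+\sigma'w,\sigma'y)\,d\sigma\,d\sigma'
\end{equation}
lies between $0$ and $h(\nu_n^{(2)}w+\nu_{nm}y)$. In particular $Q\ge bw^2$, and
\begin{equation}
X_t=X^c_t+X^d_t,\qquad X^d_t=\iint\alpha\N Q\ge0,
\end{equation}
which proves $X_t\ge X^c_t$. Equation~\eqref{lower} also gives
\begin{equation}
b\iint\alpha\N w^2\le X^d_t,\qquad b\iint\alpha\N U^2\le X^s_t .
\label{L2}
\end{equation}

From Eq.~\eqref{second}, $0\le\psi_y(w,y')\le\nu_{nm}w+\nu_m^{(2)}y'$. Integrating this between $w$ and $y$, we find that $R=Q-\psi(w,w)$ satisfies
\begin{equation}
|R|\le h\big(\nu_n^{(2)}w+\nu_{nm}y\big)+\varepsilon\nu_2\,w|y-w|+\tfrac12\nu_m^{(2)}(y-w)^2 .
\label{R}
\end{equation}

Since $h\,\psi(h,0)\ge0$, Eqs.~\eqref{gap} and~\eqref{chain} imply $\|h(s+s')\|\le e^{-\Gamma s'}\|h(s)\|$. Define
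\begin{equation}
I(s)=\int_0^s\|h\|\,ds',\qquad m_t^2=\iint h^2,\qquad M=\frac{\gamma_*}{\Gamma}\,m_t .
\end{equation}
Then
\begin{equation}
\int_s^\infty\|h\|\,ds'\le\frac{\|h(s)\|}{\Gamma},\qquad I(t)^2=2\int_0^t\|h(s)\|\int_s^t\|h\|\,ds'\,ds\le\frac{2m_t^2}{\Gamma}.
\label{I}
\end{equation}
By Eq.~\eqref{lower} and the definition of $\Het$,
\begin{equation}
b\,\alpha_*\N_*M^2\le\Het X^c_t .
\label{M}
\end{equation}

In a homogeneous reactor, $h\le e^{-\gamma s}$, so that $\bar\phi\le1$. To prove Eq.~\eqref{ratio}, note that $\|U(s)\|^2\le\zeta^2\|\bar\phi\|^2\le2\zeta^2\gamma m_\infty^2$ by Eq.~\eqref{I}. The decay of $\|h\|$ gives $m_t^2\ge(1-e^{-2\gamma t})m_\infty^2$. With $\psi(U,U)\le\nu_2U^2/2$ and Eq.~\eqref{lower}, we obtain
\begin{equation}
\frac{X^s_t}{X^c_t}\le\kappa\zeta^2\frac{2\gamma t}{1-e^{-2\gamma t}}\le\kappa\zeta^2(1+2\gamma t).
\end{equation}

\section{Energy estimate for the delayed part}
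\label{app_energy}

We now show that $w$ stays close to each $y_g$. The method is the usual energy estimate for relaxation systems~\cite{relaxation}, applied after the prompt chains have been subtracted. The functions $w$ and $y_g$ vanish at $s=0$ and obey
\begin{equation}
\partial_sw=Lw+\gamma(y-w)-\alpha Q,\qquad\partial_sy_g=\lambda_g(w-y_g+h).
\label{weq}
\end{equation}

A linear parabolic equation with a self-adjoint generator, zero initial data and square-integrable forcing has a solution whose time derivative and image under the generator are square-integrable. This consequence of the spectral theorem justifies the manipulations of $w$ and of the function $J$ below. For the latter, the generator $\zeta L$ is self-adjoint in $L^2(dx/\zeta)$. The equation for $U$ will be used only in weak form.

Let $E^2=\|w\|^2+\sum_g(a_g/\lambda_g)\|y_g\|_\gamma^2$. Since $L\le0$ and $wQ\ge0$,
\begin{equation}
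\frac12\frac{d}{ds}E^2+\sum_ga_g\|w-y_g\|_\gamma^2\le(\gamma y,h).
\label{energy}
\end{equation}
The Cauchy--Schwarz inequality gives $\|y\|_\gamma\le\bar\lambda^{1/2}E$, so the right-hand side is at most $(\bar\lambda\gamma_*)^{1/2}E\|h\|$. Therefore
\begin{equation}
E(s)\le(\bar\lambda\gamma_*)^{1/2}I(s),\qquad\|y(s)\|_\gamma\le\bar\lambda\,\gamma_*^{1/2}I(s).
\label{ybound}
\end{equation}
The first of Eqs.~\eqref{weq} and Eq.~\eqref{gap} give $d\|w\|/ds\le-\Gamma\|w\|+\gamma_*^{1/2}\|y\|_\gamma$. As $I$ is nondecreasing,
\begin{equation}
\|w(s)\|\le\frac{\gamma_*}{\Gamma}\,\bar\lambda I(s).
\end{equation}
We multiply these bounds by $\|h\|=I'$ and integrate, using Eq.~\eqref{I} and $\Gamma\le\gamma_*$. Integrating Eq.~\eqref{energy} as well, we obtain
\begin{equation}
\iint\gamma hy\le\bar\lambda M^2,\qquad\iint\gamma hw\le\bar\lambda M^2,\qquad\sum_ga_g\iint\gamma(w-y_g)^2\le\bar\lambda M^2 .
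\label{three}
\end{equation}
By convexity, the last bound also holds for $\iint\gamma(w-y)^2$.

Since $\alpha=\gamma/\nu_m$, Eq.~\eqref{M} gives $\N_*\bar\lambda M^2/\nu_m\le\Het\vartheta X^c_t/b$. We insert Eq.~\eqref{three} into Eq.~\eqref{R}, treating the middle term by Cauchy--Schwarz and Eq.~\eqref{L2}. This yields
\begin{equation}
\iint\alpha\N|R|\le2\kappa\Het\vartheta X^c_t+2\kappa\varepsilon\sqrt{\Het\vartheta X^c_tX^d_t}\,.
\label{Rbound}
\end{equation}

\section{Comparison with the slow reactor}
\label{app_dual}

Introduce the slow variable
\begin{equation}
z=\zeta\Big[w+\gamma\sum_g\frac{a_g}{\lambda_g}y_g+\gamma\int_s^\infty h\,ds'\Big].
\end{equation}
By Eq.~\eqref{weq}, the exchange terms cancel, so that
\begin{equation}
\zeta^{-1}\partial_sz=Lw-\alpha Q,\qquad z|_{s=0}=\zeta\bar\phi=U|_{s=0}.
\end{equation}
Since $1-\zeta=\zeta\gamma\tau$, the difference $\chi=w-z$ is
\begin{equation}
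\chi=\zeta\gamma\sum_g\frac{a_g}{\lambda_g}(w-y_g)-\zeta\gamma\int_s^\infty h\,ds' .
\end{equation}
We measure both terms in the norm $(\iint\zeta^{-1}|\cdot|^2)^{1/2}$, using $\zeta\gamma\le1/\tau$. By Cauchy--Schwarz and Eq.~\eqref{three}, the squared norm of the first is at most $(\tau_2/\tau)\bar\lambda M^2=\vartheta\gamma_*\tau M^2$. By Eq.~\eqref{I}, that of the second is at most $M^2/(\gamma_*\tau)\le\vartheta^2\gamma_*\tau M^2$. Hence
\begin{equation}
\Big(\iint\frac{\chi^2}{\zeta}\Big)^{1/2}\le(\sqrt\vartheta+\vartheta)\sqrt{\gamma_*\tau}\,M .
\label{chi}
\end{equation}

Write $\alpha\psi(w,w)-\alpha\psi(U,U)=c\,(w-U)$, where $c/\alpha$ is the mean derivative of $\sigma\mapsto\psi(\sigma,\sigma)$ between $U$ and $w$. By Eq.~\eqref{second}, $0\le c\le\alpha\nu_2(w+U)/2$. The function $f=z-U$ vanishes at $s=0$, and $w-U=f+\chi$. Thus
\begin{equation}
\zeta^{-1}\partial_sf=(L-c)(f+\chi)-\alpha R,\qquad X^d_t-X^s_t=\iint\N\left[c\,(f+\chi)+\alpha R\right].
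\label{feq}
\end{equation}

We eliminate $f$ by a duality argument of the kind used for reaction-diffusion systems~\cite{pierre}. Let $J$ solve
\begin{equation}
-\zeta^{-1}\partial_sJ=LJ+F,\qquad F=c\,(\N-J),\qquad J|_{s=t}=0 .
\label{dual}
\end{equation}
The function $J$ solves a backward equation with generator $L-c$, source $c\N\ge0$ and final value $0$. The function $\N-J$ solves the same equation with source $S\ge0$ and final value $\N$. By positivity, $0\le J\le\N$.

The product $(J,f/\zeta)$ vanishes at $s=0$ and at $s=t$. Integrating its derivative, and using the self-adjointness of $L$, gives
\begin{equation}
\iint c\N f=\iint\left[\chi\,(L-c)J-\alpha JR\right].
\end{equation}
Together with Eqs.~\eqref{feq} and~\eqref{dual}, this yields the exact error formula
\begin{equation}
X^d_t-X^s_t=-\iint\frac{\chi\,\partial_sJ}{\zeta}+\iint\alpha\,(\N-J)R .
\label{identity}
\end{equation}

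The last term is bounded by Eq.~\eqref{Rbound}. For the first, multiply Eq.~\eqref{dual} by $-\partial_sJ$ and integrate. Since $\int_0^t(\partial_sJ,LJ)\,ds=-\frac12(J,LJ)|_{s=0}\ge0$, Cauchy--Schwarz gives
\begin{equation}
\iint\frac{(\partial_sJ)^2}{\zeta}\le\iint\zeta F^2 .
\label{maxreg}
\end{equation}
No factor growing with $t$ appears in Eqs.~\eqref{three} and~\eqref{maxreg}, which is why the final bound is uniform in time. Now $0\le F\le\alpha\nu_2\N(w+U)/2$ and $\zeta\alpha\le\alpha_*/(\gamma_*\tau)$. Equation~\eqref{L2} then gives
\begin{equation}
\Big(\iint\zeta F^2\Big)^{1/2}\le\frac{\nu_2}{2}\sqrt{\frac{\alpha_*\N_*}{b\,\gamma_*\tau}}\,\Big(\sqrt{X^d_t}+\sqrt{X^s_t}\Big).
\end{equation}
Combining this with Eqs.~\eqref{chi} and~\eqref{M}, we get
\begin{equation}
\Big|\iint\frac{\chi\,\partial_sJ}{\zeta}\Big|\le\kappa(\sqrt\vartheta+\vartheta)\sqrt{\Het X^c_t}\,\Big(\sqrt{X^d_t}+\sqrt{X^s_t}\Big).
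\end{equation}

Finally, $X_t-\tilde X_t=X^d_t-X^s_t$ and $\Het\ge1$, so that
\begin{equation}
|X_t-\tilde X_t|\le(\delta-2\kappa\Het\vartheta)\sqrt{X^c_t}\,\Big(\sqrt{X^d_t}+\sqrt{X^s_t}\Big)+2\kappa\Het\vartheta X^c_t .
\label{final}
\end{equation}
The inequalities $2\sqrt{X^c_tX^d_t}\le X_t$, $2\sqrt{X^c_tX^s_t}\le\tilde X_t$ and $2X^c_t\le X_t+\tilde X_t$ give Eq.~\eqref{main1}. Since $X^c_t,X^d_t\le X_t$ and $X^c_t,X^s_t\le\tilde X_t$, the right-hand side of Eq.~\eqref{final} is also at most $\delta\sqrt{X^c_t}\,(\sqrt{X_t}+\sqrt{\tilde X_t})$. Dividing by the last factor gives Eq.~\eqref{main2} and completes the proof of Theorem~1.

\section{Analysis of the transients}
\label{app_transient}

Here $\N$ stands for $\N(t-s)$, $\N_*$ for its maximum on $[0,t]$, and $\rho_+=\max(\rho,0)$. The symbol $\lesssim$ hides constants that depend only on $\kappa$ and $K$. Equation~\eqref{gap} holds with $\Gamma=3\gamma/4$, so that $\Het\le16K/9$. Also $\bar\phi\le4/3$ and $\zeta\le1/2$, whence $\zeta\bar\phi\le1$. The algebraic identities above are unchanged, including Eq.~\eqref{identity}. The sign of $L$ and the stationarity of $\N$ were used in three steps, which we now modify.

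First, the right-hand side of Eq.~\eqref{energy} acquires the term
\begin{equation}
\rho_+\|w\|^2\le\frac{2\rho_+}{\gamma}\left(\|y\|_\gamma^2+\|w-y\|_\gamma^2\right)\le\frac{2\rho_+\bar\lambda}{\gamma}E^2+\frac12\sum_ga_g\|w-y_g\|_\gamma^2 .
\end{equation}
The last sum is absorbed into the left-hand side. Gronwall's lemma then gives Eq.~\eqref{ybound} with an extra factor $e^{2K}$. Integrating the modified inequality, and using $\rho_+\bar\lambda t/\gamma\le K$, gives Eq.~\eqref{three} with $\lesssim$. Equations~\eqref{Rbound} and~\eqref{chi} follow with $\lesssim$.

Second, $\N_*e^{\zeta\rho_+(t-s)}$ is a supersolution of Eq.~\eqref{dual}, and $\zeta|\rho|t\le K$ because $\zeta\le\bar\lambda/\gamma$. Hence $0\le J\le e^K\N_*$ and $|\N-J|\lesssim\N$.

Third, we apply Eq.~\eqref{maxreg} to the operator $D\nabla^2$ with forcing $F+\rho J$. Duhamel's formula gives $\|J(s)\|\le\zeta e^K\int_s^t\|F\|\,ds'$, so that $\iint\rho^2J^2\le K^2e^{2K}\iint F^2$. Thus Eq.~\eqref{maxreg} holds with $\lesssim$.

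Equation~\eqref{final} therefore holds up to a constant. Since $\vartheta\le\sqrt\vartheta$, Theorem~2 follows.

\end{document}
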